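# A short proof of the stability of rarefaction–contact–rarefaction waves for the bipolar Vlasov–Poisson–Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Wang proved that the superposition of a viscous contact wave and two rarefaction waves is asymptotically stable for the one-dimensional bipolar Vlasov–Poisson–Boltzmann system. We give a short, complete proof in the same norm and under the same hypotheses. The perturbation solves one equation with a constant collision operator, and the source of this equation is estimated once. The proof uses no Navier–Stokes reformulation and no drift–diffusion equation for the charge.

## 1. The theorem

### The system

The hard-sphere collision operator is
$$Q(f,g)=\frac18\int_{\mathbb R^3}\!\int_{S^2}|\xi-\xi_*|\big(f(\xi')g(\xi_*')-f(\xi)g(\xi_*)\big)\,d\sigma\, d\xi_*,\qquad \xi',\xi_*'=\frac{\xi+\xi_*}2\pm\frac{|\xi-\xi_*|}2\sigma .$$
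A fluid state is $Y=(v,u,s)\in(0,\infty)\times\mathbb R^3\times\mathbb R$. With $R=2/3$, its temperature, pressure and Maxwellian are
$$\theta=v^{-2/3}e^s,\qquad p=R\theta/v,\qquad M_Y=v^{-1}(2\pi R\theta)^{-3/2}e^{-|\xi-u|^2/(2R\theta)}.$$

Let $F_A,F_B$ be the densities of the two species and $F=(F_1,F_2)=\frac12(F_A+F_B,F_A-F_B)$. Write $F_1=M+G$, where $M=M_Y$ and $G$ is *microscopic*, meaning $\int(1,\xi,|\xi|^2)G\,d\xi=0$. Let $x\in\mathbb R$ be the Lagrangian coordinate and $\Phi$ the electric potential. Put
$$a=\frac{\xi_1-u_1}v,\qquad E=\frac{\Phi_x}v,\qquad n=\int F_2\,d\xi,\qquad j=\int(\xi_1-u_1)F_2\,d\xi .$$
For pairs, let $J(f_1,f_2)=(f_2,f_1)$ and $\mathcal Q(f,g)=(2Q(f_1,g_1),2Q(f_2,g_1))$. The system is
$$TF:=(\partial_t+a\partial_x+EJ\partial_{\xi_1})F=\mathcal Q(F,F),\qquad E_x=2vn,\qquad E(t,\pm\infty)=0. \tag{1}$$
Where a pair is expected, a scalar function $f$ stands for $(f,0)$.

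### The wave

Let $Y_\pm$ be states with $u_2=u_3=0$, and let $\delta=|(v_+-v_-,u_+-u_-,\theta_+-\theta_-)|$. Assume that their Euler Riemann solution consists of a 1-rarefaction, a contact discontinuity and a 3-rarefaction. The intermediate states $Y_\pm^\circ$ have a common velocity $u^\circ$ and pressure $p^\circ$, and each wave has strength $O(\delta)$ [14].

The *viscous contact wave* has temperature $\Theta(x/\sqrt{1+t})$, the monotone self-similar solution [15] of
$$\tfrac53\Theta_t=\Big(\frac{\kappa(\Theta)\Theta_x}{v^c}\Big)_x,\qquad v^c=\frac{R\Theta}{p^\circ},\qquad \Theta(\pm\infty)=\theta_\pm^\circ. \tag{2}$$
Here $\kappa$ is the heat conductivity. The volume of this wave is $v^c$ and its velocity is $u^c=u^\circ+\frac{2\kappa(\Theta)\Theta_x}{5p^\circ v^c}(1,0,0)$.

The two *smooth rarefaction waves* [13] are exact Euler solutions with values on the two rarefaction curves. For each, the characteristic speed $w=\pm\sqrt{-p_v}$ solves
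$$w_t+ww_x=0,\qquad w(0,x)=w_0(x)=\tfrac12(w_r+w_l)+\tfrac12(w_r-w_l)\tanh x,$$
where $w_l\le w_r$ are the speeds of its end states.

Let $(\bar v,\bar u,\bar\theta)$ be the sum of the three waves minus the two intermediate states. Let $\bar Y$ be the corresponding state and $\bar M=M_{\bar Y}$. In general, a bar denotes evaluation at $\bar Y$.

### The statement

Fix a state $Y_\star$, and let $\mu=M_{Y_\star}$ and $H=L^2(\mu^{-1}d\xi)$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the product and norm of $H$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2_xH$ or $L^2_x$. Derivatives in $(t,x)$ are denoted by $\partial^\alpha$, and derivatives in $\xi$ by $\partial^\beta$. With $G_2=F_2-vnM$, the functional of [8] is the supremum over $[0,t]$ of
$$\mathcal E=\|(v-\bar v,u-\bar u,\theta-\bar\theta)\|_{H^1_x}^2+\|(\Phi_x,n,n_x)\|^2+\sum_{\substack{|\alpha|\le1\\|\alpha|+|\beta|\le2}}\|\partial^\alpha\partial^\beta(G,G_2)\|^2+\sum_{|\alpha|=2}\|\partial^\alpha F\|^2 .$$
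Time derivatives at $t=0$ are computed from the equations.

**Theorem.** *For every $Y_\star$ there are $\varepsilon_0,c,C>0$ with the following property. If $|Y_--Y_\star|+\delta+\mathcal E(0)\le\varepsilon_0$, then (1) has a unique global classical solution, and*
$$\sup_{t\ge0}\mathcal E(t)\le C\big(\mathcal E(0)+\delta^{1/2}\big), \tag{3}$$
$$\lim_{t\to\infty}\ \sup_x\big(|F_A-\bar M|+|F_B-\bar M|+|\Phi_x|+|n|\big)=0. \tag{4}$$
*Nonnegativity of $F_A$ and $F_B$ is preserved, and*
$$\|(F_2,E)(t)\|\le Ce^{-ct}\|(F_2,E)(0)\|. \tag{5}$$

The solution class is specified in §4. Taking $Y_\star=Y_-$, or a slightly colder state as in [8], gives Theorem 3.1 of [8].

### Previous work and what is new

Existence, (3) and (4) are due to H.-L. Li, T. Wang and Y. Wang [8], building on [9]. I know of no other proof.

Their proof inverts a solution-dependent linearized collision operator to obtain a Navier–Stokes type system. It inverts a second such operator to obtain a drift–diffusion equation for $n$. It then estimates these equations and the kinetic equations separately at each order, through lists of 13, 5, 14 and 18 terms. For twelve of the last terms, for the heat-kernel estimate and for local existence, it refers to similar arguments elsewhere.

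Later work on related problems keeps the Navier–Stokes reformulation. Examples are Duan–Yang–Yu [2] on Landau contact waves and Wang–Yu [17] on generic Riemann solutions of the Boltzmann equation.

What is new here is the proof, which makes three simplifications.

1. No collision operator is inverted on the unknown. The perturbation solves the single equation (18), whose source is bounded once in Lemma 6.
2. No viscous estimate is made. At order zero, the fluid and microscopic cross terms cancel. The dissipation of all fluid derivatives then comes from a finite-dimensional fact, Lemma 2.
3. The charge and the field are damped by testing the $F_2$ equation against two functions. This also gives (5), which is not in [8]. Near a global Maxwellian such decay is known [10, 16].

Several ideas are borrowed:

- the decomposition $M+G$ [11], the Chapman–Enskog correction [12], and linearization at a fixed Maxwellian (see [2]);
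- relative entropy [1, 7] and Kawashima's compensating function [5];
- the two weights of Huang–Li–Matsumura [4];
- Guo's induction on velocity derivatives [3].

Apart from textbook analysis and the existence of the waves above, we quote only the classical facts (6) and (11). No result of [8] or [9] is used.

## 2. Three tools

Constants $c,C$ depend only on $Y_\star$. Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and let $H_\pm$ have norm $|f|_\pm=|\langle\xi\rangle^{\pm1/2}f|$. Thus multiplication by $a$ maps $H_+$ to $H_-$. The norm of $L^2_xH_\pm$ is $\|\cdot\|_\pm$.

We write $\partial=(\partial_t,\partial_x)$, $\partial^\gamma=\partial^\alpha\partial^\beta$, and
$$\|f\|_l^2=\sum_{|\gamma|\le l}\|\partial^\gamma f\|^2,\qquad \|f\|_{l,\pm}^2=\sum_{|\gamma|\le l}\|\partial^\gamma f\|_\pm^2 .$$
These norms include time derivatives. Products are always estimated in the same way. When at most two derivatives fall on a product, all factors but one carry at most one derivative. These factors are bounded in $L^\infty_x$ using $\sup_x|f|^2\le\|f\|\|f_x\|$.

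Put $\mathcal L_fg=\mathcal Q(f,g)+\mathcal Q(g,f)$ and $L=\mathcal L_\mu$, so that
$$Lg=\big(2Q(\mu,g_1)+2Q(g_1,\mu),\ 2Q(g_2,\mu)\big).$$
Let $P$ be the orthogonal projection onto
$$\mathcal N=\operatorname{span}\{\mu,\xi_i\mu,|\xi|^2\mu\}\times\operatorname{span}\{\mu\},$$
and let $P^\perp=1-P$. Let $M_Y'$ be the differential of $Y\mapsto M_Y$. Then $M_\star':=M'_{Y_\star}$ maps $\mathbb R^5$ bijectively onto the first factor of $\mathcal N$.

We have $\mathcal Q(M_Y,M_Y)=0$, and the conservation laws give $\mathcal L_fg\perp\mathcal N$. By translation invariance, $\mathcal Q$ obeys the Leibniz rule in $\xi$. It is classical [3, Lemma 1] that
$$L\text{ is symmetric},\qquad \ker L=\mathcal N,\qquad -\langle Lf,f\rangle\ge c|P^\perp f|_+^2. \tag{6}$$
Split $\mathcal Q(f,g)=\mathcal Q^+(f,g)-\nu[g]f$, where $\nu[g]=\pi\int|\xi-\xi_*|g_1(\xi_*)\,d\xi_*$.

**Lemma 1.** $|\mathcal Q^+(f,g)|\le C|f||g|$ *and* $|\mathcal Q(f,g)|_-\le C|f|_+|g|$.

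*Proof.* Apply Cauchy–Schwarz with the weight $\mu^{1/2}(\xi_*)$. Then use $\mu(\xi)\mu(\xi_*)=\mu(\xi')\mu(\xi_*')$ and exchange pre- and post-collisional velocities. This gives
$$|\mathcal Q^+(f,g)|^2\le C\iint\frac{(f_1^2+f_2^2)(\xi)\,g_1(\xi_*)^2}{\mu(\xi)\mu(\xi_*)}\Big[|\xi-\xi_*|^2\int_{S^2}\mu^{1/2}(\xi_*')\,d\sigma\Big]d\xi\, d\xi_* .$$
The bracket is four times the surface integral of a fixed Gaussian over a sphere, so it is uniformly bounded. The second claim follows because $\nu[g]=O(\langle\xi\rangle|g|)$. ∎

**Lemma 2.** *Let $a_\star=a(Y_\star)$. There is a skew-symmetric operator $K$ with $|Kf|\le C|f|_-$ and*
$$\langle Ka_\star f,f\rangle\ge|f|^2-C|P^\perp f|^2 .$$

*Proof.* Let $\mathcal N_0=\mathcal N$ and $\mathcal N_{i+1}=\{f\in\mathcal N_i:a_\star f\in\mathcal N_i\}$, with orthogonal projections $P_i$. Multiplication by $a_\star$ raises polynomial degrees, so $\mathcal N_3=0$.

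The operator $K_i=P_ia_\star-a_\star P_i$ is skew, has finite rank, and satisfies $|K_if|+|K_ia_\star f|\le C|f|_-$. On $\mathcal N_i$ we have $\langle K_ia_\star f,f\rangle=|P_i^\perp a_\star f|^2$, a nonnegative form with kernel $\mathcal N_{i+1}$. Hence, for every $f$,
$$\langle K_ia_\star f,f\rangle\ge c|P_{i+1}^\perp f|^2-C|P_i^\perp f||f| .$$

We prove the lemma with $P_i$ in place of $P$ by downward induction. For $i=3$ take $K=0$. If $K$ works for $i+1$ with constant $C_1$, then $2(K+C_1c^{-1}K_i)$ works for $i$, by Young's inequality. ∎

**Lemma 3.** *Suppose $|Y-Y_\star|+|Y_x|+|E|\le\eta$ with $\eta$ small. If $f\in L^2_{t,x}H_+$ and $Tf\in L^2_{t,x}H_-$, then $f\in C_tL^2_xH$ and*
$$\Big|\frac12\frac d{dt}\|f\|^2-(Tf,f)\Big|\le C\eta\|f\|_+^2 .$$
*The same holds for $\partial_t+a\partial_x$ in place of $T$.*

*Proof.* Integration by parts shows that the difference is
$$\tfrac12(a_xf,f)+\tfrac1{2R\theta_\star}\big((\xi_1-u_{\star1})EJf,f\big).$$
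If $f$ has bounded $\xi$-support, Friedrichs' mollifier lemma justifies this and gives continuity in time. In general, apply this case to $\chi(\xi/A)f$ for a cutoff $\chi$ and let $A\to\infty$. The identity shows that these functions are Cauchy in $C_tL^2_xH$. ∎

## 3. The approximate solution

Define
$$\varphi(Y)=(-u_1,p,0,0,0),\qquad B(Y)G=\int\xi_1\Big(0,\ \xi,\ \frac{|\xi|^2/2-u\cdot\xi}{\theta}\Big)G\,d\xi .$$
The moments of (1), together with $\theta s_t=\theta_t+pv_t$, give
$$Y_t+\varphi(Y)_x+B(Y)G_x=S:=vE\,(0,n,0,0,j/\theta), \tag{7}$$
$$(vn)_t+j_x=0,\qquad E_t=-2j. \tag{8}$$

Let $\bar G=\Gamma(\bar Y)\bar Y_x$ be the Chapman–Enskog correction. Here $\Gamma(Y)y$ is the microscopic solution in $L^2(\langle\xi\rangle M_Y^{-1})$ of
$$\mathcal L_{M_Y}\Gamma(Y)y=a(Y)M_Y'y-M_Y'\varphi'(Y)y. \tag{9}$$
The right side is microscopic, because the Euler equations say that $M_t+aM_x$ is microscopic.

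Put $\bar F=\bar M+\bar G$ and $r=\bar Y_t+\varphi(\bar Y)_x$. By (9), the residual of $\bar F$ is
$$\mathcal R:=\bar F_t+\bar a\bar F_x-\mathcal Q(\bar F,\bar F)=M'_{\bar Y}r+\bar G_t+\bar a\bar G_x-\mathcal Q(\bar G,\bar G). \tag{10}$$
The classical Chapman–Enskog relations [6, 11] are
$$\int\xi_1\xi\,\bar G\,d\xi=-\frac{\Lambda(\bar\theta)\bar u_x}{\bar v},\qquad \int\xi_1\big(\tfrac12|\xi|^2-\bar u\cdot\xi\big)\bar G\,d\xi=-\frac{\kappa(\bar\theta)\bar\theta_x}{\bar v}. \tag{11}$$
They define the smooth diagonal viscosity matrix $\Lambda$ and the smooth conductivity $\kappa>0$.

**Lemma 4.** *Near $Y_\star$, every $\partial^\beta\Gamma$ is a smooth function of $Y$ with values in $H_+$.*

*Proof.* By (6) and Lax–Milgram, $L$ is an isomorphism between the microscopic subspaces of $H_+$ and $H_-$. By Lemma 1 and a Neumann series, so is $\mathcal L_{M_Y}$ for $Y$ in a ball around $Y_\star$, and the inverse is smooth in $Y$.

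The radius of this ball is locally uniform in $Y_\star$, since all Maxwellians are related by translations and scalings. We may therefore run the argument with a slightly colder reference Maxwellian $\tilde\mu$. For $Y$ near $Y_\star$, the space $L^2(\langle\xi\rangle\tilde\mu^{-1})$ embeds in both $L^2(\langle\xi\rangle M_Y^{-1})$ and $H_+$. Thus $\Gamma$ is smooth with values in $H_+$.

By Galilean invariance, $\Gamma$ depends on $(u,\xi)$ only through $\xi-u$. Hence its $\xi$-derivatives are, up to sign, $u$-derivatives. ∎

For $\delta\le1$ define
$$\varepsilon=\frac\delta{1+\delta t},\qquad \tau=\frac{\delta}{(1+\delta t)^{3/4}},\qquad \omega=\frac{e^{-\lambda x^2/(1+t)}}{\sqrt{1+t}} .$$
Note that $\varepsilon\le\tau$ and $\varepsilon\le(1+t)^{-1}$.

**Lemma 5.** *We have $|\bar Y-Y_-|+\|\partial\bar Y\|\le C\delta$. Moreover, there are a constant $\lambda>0$ and a function $k(t,x)\ge0$ with $\|k\|_{L^1_x}+\|k\|_{L^\infty_x}\le C\varepsilon$ such that*
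$$\sum_{1\le|\alpha|\le4}|\partial^\alpha\bar Y|\le C\big(\delta\sqrt{1+t}\,\omega^2+\varepsilon\big)\le C(\delta\omega+\varepsilon), \tag{12}$$
$$|\partial\bar Y|^2+\sum_{2\le|\alpha|\le4}|\partial^\alpha\bar Y|+\sum_{|\alpha|\le2}|\partial^\alpha r|+\max(-\bar v_t,0)\le C\delta\omega^2+k, \tag{13}$$
$$|r+B(\bar Y)\bar G_x|\le k. \tag{14}$$

*Proof.* We first take $\bar Y$ to be a single wave.

*Contact wave.* Let $z=x/\sqrt{1+t}$. By (2), $q=\kappa\Theta'/v^c$ solves $q'=-\frac{5v^c}{6\kappa}zq$. Hence $q/q(0)$ lies between two Gaussians, and $\int\Theta'\,dz=O(\delta)$ forces $q(0)=O(\delta)$. Differentiating this ODE gives, for small $\lambda$,
$$|\partial_t^i\partial_x^l\Theta|\le C_{i,l}\,\delta(1+t)^{-i-l/2}e^{-2\lambda z^2}\qquad(i+l\ge1).$$
Since $r=(0,u^c_t,\frac53\Theta_t/\Theta)$, this proves (12) and (13). By (2) and (11),
$$r+B\bar G_x=\Big(0,\ u_t^c-\big(\Lambda u^c_x/v^c\big)_x,\ -\frac{u^c_x\cdot\Lambda u^c_x}{v^c\Theta}\Big)=O\big(\delta(1+t)^{-3/2}e^{-2\lambda z^2}\big).$$
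The $L^1$ and $L^\infty$ norms of this are at most $C\delta/(1+t)\le C\varepsilon$.

*Rarefaction wave.* Here $r=0$, and $\bar Y$ is a smooth function of $w$ with $\bar v_t=\bar u_{1x}=\frac34\bar vw_x$. We have $w=w_0(y)$, where $x=y+tw_0(y)$. Since $|w_0^{(l)}|\le C_lw_0'$ for $l\ge1$, repeated use of $\partial_x=(1+tw_0')^{-1}\partial_y$ gives
$$0\le w_x=\frac{w_0'}{1+tw_0'}\le C\varepsilon,\qquad |\partial_x^lw|\le \frac{C_lw_0'}{(1+tw_0')^3}\quad(l\ge2).$$
Let $d=(w_r-w_l)/2\le C\delta$. Then $\int w_x\,dx=2d$ and $de^{-2|y|}\le w_0'\le4de^{-2|y|}$, so
$$\int\frac{w_0'\,dx}{(1+tw_0')^3}=\int\frac{w_0'\,dy}{(1+tw_0')^2}\le4\int_0^d\frac{d\zeta}{(1+t\zeta)^2}\le C\varepsilon .$$
Time derivatives are converted by $w_t=-ww_x$. Hence all claims hold with $k=C\big(w_x^2+w_0'(1+tw_0')^{-3}\big)$.

*Superposition.* The rarefaction speeds are bounded away from zero. For small $c_0>0$, cut the half-plane along $x=\pm c_0t$. By the formulas above, in each of the three sectors $\bar Y$ differs from one of the waves by $O(\delta e^{-c(|x|+t)})$, together with its derivatives of order at most four. Add a multiple of this error to $k$. ∎

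The right side of (13) has $L^2_x$ norm at most $C\tau$. Therefore (10) and Lemmas 1, 4 and 5 give
$$\|\mathcal R\|_{2,-}\le C\tau,\qquad \|\partial\bar F\|_2+\|\bar G\|_2\le C\delta. \tag{15}$$

## 4. The perturbation equation

Put
$$W=Y-\bar Y,\qquad m=M-\bar M,\qquad g=(G-\bar G,F_2),\qquad h=F-\bar F=m+g .$$
Then $g_1$ is microscopic. Our energy and dissipation are
$$\mathcal X=\|h\|_2^2+\|E\|_2^2,\qquad \mathcal D=\|\partial W\|_1^2+\|\omega W\|^2+\|g\|_{2,+}^2+\|E\|^2 .$$

By a *solution* we mean one for which, on compact time intervals,
$$\partial^\gamma h\in C_tL_x^2H\cap L^2_{t,x}H_+,\qquad \partial^\alpha E\in C_tL^2_x\qquad(|\gamma|,|\alpha|\le2).$$
Such a solution is classical: $F$, $\partial F$ and $\nabla_\xi F$ are continuous in $(t,x)$ with values in $H$, the field $E$ is $C^1$, and (1) holds at every $(t,x)$.

**Comparison of norms.** Suppose that $|Y_--Y_\star|$, $\delta$ and one of $\mathcal E,\mathcal X$ are small. The functions $h_1$ and $m$ have the same five moments, and these moments are smooth coordinates for the state. Hence $\|h\|_l\simeq\|W\|_l+\|g\|_l$ for $l\le2$. The same holds if velocity derivatives are omitted. From $E_x=2vn$ and $E_t=-2j$ we get
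$$\|E\|_{l+1}\le C(\|E\|+\|F_2\|_l)\qquad(l=0,1). \tag{16}$$
We also have
$$\mathcal E+\delta^2\simeq\mathcal X+\delta^2. \tag{17}$$
Indeed, for $|\alpha|=2$ the norms of $\partial^\alpha F$ and $\partial^\alpha h$ differ by $O(\delta)$, by (15). Next, $h=(m+G-\bar G,\ vnM+G_2)$. So the terms of $\|h\|_2$ with $|\alpha|\le1$ are equivalent, up to $O(\delta)$, to the corresponding norms of $(W,n,G,G_2)$. All of these occur in $\mathcal E$ except $\|W_t\|$ and $\|n_t\|$, which are $O(\mathcal E^{1/2}+\delta)$ by (7) and (8). The field is handled by (16).

**The equation.** Write $F=(M+\bar G)+g$. Since $\mathcal Q(M,M)=\mathcal Q(\bar M,\bar M)=0$,
$$\mathcal Q(F,F)-\mathcal Q(\bar F,\bar F)=\mathcal L_{M+\bar G}\,g+\mathcal Q(g,g)+\mathcal L_{\bar G}\,m .$$
With $\mu_1=\partial_{\xi_1}\mu$, it follows that
$$\boxed{\,Th+EJ\mu_1=Lg+N\,} \tag{18}$$
where
$$N=\big[\mathcal L_{M+\bar G-\mu}\,g+\mathcal Q(g,g)-EJ\partial_{\xi_1}(\bar F-\mu)\big]+\big[\mathcal L_{\bar G}\,m-(a-\bar a)\bar F_x\big]-\mathcal R .$$

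Until the end of §5 we consider a solution on a time interval starting at $0$, on which
$$|Y_--Y_\star|+\delta+\mathcal X^{1/2}\le\eta . \tag{19}$$
Here $\eta$ is small, and constants do not depend on it. In particular $|Y-Y_\star|+|\partial Y|+|E|+|\partial E|\le C\eta$. All errors will be measured by
$$\varrho=\eta\sqrt{\mathcal D}+\tau,\qquad \mathrm{Err}=\varrho\big(\sqrt{\mathcal D}+\varrho\big)+\varepsilon\|W\|_{L^\infty}+(1+t)^{-3/2}\|W\|^2 .$$
Note that $\eta\mathcal D\le\mathrm{Err}$, that $\|E\|_2\le C\sqrt{\mathcal D}$, and that
$$\sum_{|\alpha|\le2}\|(\delta\omega+\varepsilon)\partial^\alpha W\|\le C\varrho. \tag{20}$$

**Lemma 6.** *We have $\|N\|_{2,-}\le C\varrho$ and*
$$\|\partial^\beta(\partial m-M_\star'\partial W)\|_{1,+}\le C\varrho\qquad(|\beta|\le2). \tag{21}$$
*Consequently $\|\partial h\|_{1,+}\le C(\sqrt{\mathcal D}+\varrho)$.*

*Proof.* We have $M+\bar G-\mu=(\bar F-\mu)+m$. The derivatives of $\bar F-\mu$ of order at most three are $O(\eta)$ in $L^\infty_xH_+$, and $\|m\|_{2,+}+\|g\|_2\le C\eta$. By Lemma 1, the first bracket in $N$ has norm at most $C\eta(\|g\|_{2,+}+\|E\|_2)\le C\varrho$.

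A derivative of order at most two of the second bracket is a sum of products. Each product contains a derivative of $\bar Y$ of order between one and four, and a factor $O(|\partial^\alpha W|)$ with $|\alpha|\le2$. The other factors are bounded. So (12) and (20) bound it by $C\varrho$. The term $\mathcal R$ is bounded in (15).

The same two arguments prove (21), because
$$\partial m-M_\star'\partial W=(M_Y'-M_\star')\partial W+(M_Y'-M_{\bar Y}')\partial\bar Y .\qquad∎$$

We also need the fluid part of the equation. By (7),
$$W_t+\big(\varphi(Y)-\varphi(\bar Y)\big)_x=Z-\big(B(Y)g_1\big)_x, \tag{22}$$
where
$$Z=S+B(Y)_x\,g_1-\big(B(Y)-B(\bar Y)\big)\bar G_x-\big(r+B(\bar Y)\bar G_x\big).$$
By (13) and (14),
$$|Z|\le C\big(|E||F_2|+(|W_x|+|\bar Y_x|)|g_1|+\delta\omega^2|W|+k\big).$$
Together with (12) and (20), this yields
$$\int\Big(|W||Z|+(\delta\omega^2+k)|W|^2\Big)dx\le C\,\mathrm{Err}. \tag{23}$$

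## 5. The a priori estimate

**Proposition 7.** *If (19) holds with $\eta$ small enough, then (5) holds and*
$$\mathcal X(t)+\int_0^t\mathcal D\le C\big(\mathcal X(0)+\delta^{1/2}\big).$$

We construct functionals $I_0,\dots,I_6$ and dissipations $D_0,\dots,D_6$, with $\sum D_i\simeq\mathcal D$, such that
$$I_i'+cD_i\le C\sum_{l<i}D_l+C\,\mathrm{Err}. \tag{24}$$
For $i\le2$ the sum on the right will be absent. Lemma 3 is used without mention.

### Step 0. Charge and field

Let $D_0=\|F_2\|_+^2+\|E\|^2$. The second component of (1) is
$$(\partial_t+a\partial_x)F_2+E\mu_1=2Q(F_2,\mu)+\big[2Q(F_2,F_1-\mu)-E\partial_{\xi_1}(F_1-\mu)\big].$$
The bracket is $O(\eta\sqrt{D_0})$ in $\|\cdot\|_-$. By (8),
$$R\theta_\star\langle\mu_1,F_2\rangle=\tfrac12E_t-(u_1-u_{\star1})n. \tag{25}$$
Write $F_2=v_\star n\mu+F_2^\perp$, so that $F_2^\perp\perp\mu$. Testing with $F_2$ and using (6) and (25), we get
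$$\frac d{dt}\Big(\frac{\|F_2\|^2}2+\frac{\|E\|^2}{4R\theta_\star}\Big)+c\|F_2^\perp\|_+^2\le C\eta D_0 .$$

Next test with $E\mu_1$ and integrate the transport term by parts. We have $(aE)_x=a_xE+2(\xi_1-u_1)n$, as well as $\langle\mu,\mu_1\rangle=0$ and $v_\star\langle\mu,(\xi_1-u_1)\mu_1\rangle=-1$. Hence
$$\frac d{dt}(F_2,E\mu_1)+2\|n\|^2+|\mu_1|^2\|E\|^2\le C\|F_2^\perp\|_+\sqrt{D_0}+C\eta D_0 .$$
Add a small fixed multiple of this inequality to the previous one. For small $\eta$ we obtain $I_0\simeq\|(F_2,E)\|^2$ with $I_0'+cD_0\le0$. This proves (5).

### Step 1. Relative energy

For a function $f$ of the state, write $f(Y|\bar Y)=f(Y)-f(\bar Y)-f'(\bar Y)W$. The energy $e=\theta+|u|^2/2$ has gradient $(-p,u,\theta)$ and a positive definite Hessian in $Y$. The pressure $p=Rv^{-5/3}e^s$ is convex in $Y$. With $X=\nabla e(Y)-\nabla e(\bar Y)$, direct differentiation gives
$$\partial_t\,e(Y|\bar Y)=X\cdot W_t-\bar v_t\,p(Y|\bar Y)+\bar s_t\,\theta(Y|\bar Y).$$
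Here $p(Y|\bar Y)\ge0$, and $\bar s_t$ is a component of $r$. By (13), the last two terms are therefore at most $C(\delta\omega^2+k)|W|^2$. Moreover,
$$X\cdot(\varphi(Y)-\varphi(\bar Y))_x=\big((p-\bar p)(u_1-\bar u_1)\big)_x .$$
So (22) and (23) give
$$\frac d{dt}\int e(Y|\bar Y)\,dx\le\int X_x\cdot B(Y)g_1\,dx+C\,\mathrm{Err}. \tag{26}$$

Now test the first component of (18) with $g_1$. Using (6), Lemma 6 and $M_\star'W_t\perp g_1$, we get
$$\frac12\frac d{dt}\|g_1\|^2+c\|g_1\|_+^2\le-(a_\star M_\star'W_x,g_1)+C\,\mathrm{Err}. \tag{27}$$

The two cross terms cancel. To see this, write $e''(Y_\star)y=(-\dot p,\dot u,\dot\theta)$. Differentiating $\ln M_Y$ gives
$$R\theta_\star\,\frac{M_\star'y}{\mu}=\text{const}+\dot u\cdot\xi+\frac{\dot\theta}{\theta_\star}\big(\tfrac12|\xi|^2-u_\star\cdot\xi\big).$$
Since $g_1$ is microscopic, it follows that
$$R\theta_\star v_\star\langle a_\star M_\star'y,g_1\rangle=e''(Y_\star)y\cdot B(Y_\star)g_1 .$$
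Also $\|X_x-e''(Y_\star)W_x\|\le C\varrho$ by (12) and (20), and $B(Y)-B(Y_\star)=O(\eta)$. Hence (26) and (27) give (24) for
$$I_1=\frac12\|g_1\|^2+\frac1{R\theta_\star v_\star}\int e(Y|\bar Y)\,dx\simeq\|h_1\|^2,\qquad D_1=\|g_1\|_+^2 .$$

### Step 2. Derivatives in $t$ and $x$

For $1\le|\alpha|\le2$, apply $\partial^\alpha$ to (18) and test with $\partial^\alpha h$. By Lemma 6,
$$\|\partial^\alpha N\|_-+\|[\partial^\alpha,T]h\|_-\le C\varrho+C\eta\big(\|h_x\|_{1,+}+\|E\|_2\big)\le C\varrho ,$$
so these terms contribute $O(\mathrm{Err})$. Since $L\partial^\alpha g\perp M_\star'\partial^\alpha W$, (6) and (21) give
$$(L\partial^\alpha g,\partial^\alpha h)\le-c\|P^\perp\partial^\alpha g\|_+^2+C\,\mathrm{Err}.$$
By (25), the field term equals $\frac1{4R\theta_\star}\frac d{dt}\|\partial^\alpha E\|^2+O(\eta\mathcal D)$. Thus (24) holds for
$$I_2=\sum_{1\le|\alpha|\le2}\Big(\frac{\|\partial^\alpha h\|^2}2+\frac{\|\partial^\alpha E\|^2}{4R\theta_\star}\Big),\qquad D_2=\sum_{1\le|\alpha|\le2}\|P^\perp\partial^\alpha g\|_+^2 .$$

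### Step 3. Dissipation of the fluid derivatives

Let $\Delta=D_0+D_1+D_2+\varrho^2$. Rewrite (18) as
$$h_t+a_\star h_x=\mathcal S:=Lg-EJ\mu_1+N-(a-a_\star)h_x-EJ\partial_{\xi_1}h .$$
By Lemma 6 and (16),
$$\sum_{|\alpha|\le1}\|\partial^\alpha\mathcal S\|_-^2+\sum_{1\le|\alpha|\le2}\|P^\perp\partial^\alpha h\|^2\le C\Delta .$$
Let $I_3=\frac12(Kh,h_x)+\frac12(Kh_x,h_{xx})$. The operator $K\partial_x$ is symmetric, so Lemma 2 gives
$$I_3'=\sum_{l=0,1}\big(K\partial_x^l(\mathcal S-a_\star h_x),\partial_x^lh_x\big)\le-\tfrac12\big(\|h_x\|^2+\|h_{xx}\|^2\big)+C\Delta .$$

Applying $P\partial^\alpha$ to the equation gives $\|\partial^\alpha h_t\|^2\le C\|\partial^\alpha h_x\|^2+C\Delta$ for $|\alpha|\le1$. This controls $h_t$ and $h_{tx}$, and then $h_{tt}$.

Finally, for $1\le|\alpha|\le2$, (21) gives $P\partial^\alpha h=(M_\star'\partial^\alpha W,\ v_\star\mu\,\partial^\alpha n)+O(\varrho)$, while $P\partial^\alpha g=(0,\ v_\star\mu\,\partial^\alpha n)$. Hence (24) holds with
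$$D_3=\|\partial W\|_1^2+\sum_{1\le|\alpha|\le2}\|\partial^\alpha g\|_+^2 .$$

### Step 4. Dissipation near the contact wave

Let $D_4=\|\omega W\|^2$. Following [4], use the weights $\Omega_1=\int_{-\infty}^x\omega$ and $\Omega_2=\int_{-\infty}^x\omega^2$. They satisfy
$$\Omega_1\le C,\qquad \partial_t\Omega_1=\frac{\omega_x}{4\lambda},\qquad \Omega_2\le C(1+t)^{-1/2},\qquad |\partial_t\Omega_2|\le C(1+t)^{-3/2}.$$
We test (22) with two multipliers $\Xi$. Both satisfy $|\Xi|\le C|W|$ and $\|\Xi_x\|\le C(\sqrt{D_3}+\sqrt{D_4}+\varrho)$. By (23), the right side of (22) then contributes $O(\mathcal B)$, where
$$\mathcal B=D_1+D_3+\sqrt{(D_1+D_3)D_4}+\mathrm{Err}.$$

Let $\hat W$ consist of the last three components of $W$, for which the flux $\varphi$ vanishes. The multiplier $\Omega_1^2\hat W$ and one integration by parts give
$$\frac d{dt}\int\frac{\Omega_1^2|\hat W|^2}2=\frac1{4\lambda}\int\Omega_1\omega_x|\hat W|^2+O(\mathcal B)=-\frac{\|\omega\hat W\|^2}{4\lambda}+O(\mathcal B).$$

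Let $\tilde u=u_1-\bar u_1$ and $\tilde p=p-\bar p$. Apart from the terms coming from the right side of (22),
$$\tilde u_t=-\tilde p_x,\qquad \tilde p_t=p_v\tilde u_x+O(|\bar Y_t||W|).$$
The multiplier $\Omega_2\big(\tilde p\,\nabla u_1+\tilde u\,\nabla p(Y)\big)$, with gradients taken in $Y$, therefore gives
$$-\frac d{dt}\int\Omega_2\tilde u\tilde p+\frac12\int\omega^2\big(\tilde p^2-p_v\tilde u^2\big)\le C\mathcal B+C\int\big(|\partial_t\Omega_2|+\Omega_2|\partial\bar Y|+\Omega_2|W_x|\big)|W|^2 .$$
The last integral is $O(\mathrm{Err})$. Indeed, (12) gives $\Omega_2|\partial\bar Y|\le C\delta\omega^2+C(1+t)^{-3/2}$, and
$$\int\Omega_2|W_x||W|^2\le C(1+t)^{-1/2}\|W\|^{3/2}\|W_x\|^{3/2}\le C\eta\big(\|W_x\|^2+(1+t)^{-2}\|W\|^2\big).$$
Since $p_v\le-c$, we have $|W|\simeq|(\tilde p,\tilde u,\hat W)|$. Young's inequality now gives (24) for
$$I_4=\int\big(\tfrac12\Omega_1^2|\hat W|^2-\Omega_2\tilde u\tilde p\big)\,dx .$$

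### Steps 5 and 6. Velocity derivatives

For $l=1,2$, let
$$I_{4+l}=\tfrac12\sum\|\partial^\gamma g\|^2,\qquad D_{4+l}=\sum\|\partial^\gamma g\|_+^2,$$
where the sums run over $|\gamma|\le2$ with $|\beta|=l$. Apply such a $\partial^\gamma$ to
$$Tg=Lg+N-EJ\mu_1-Tm$$
and test with $\partial^\gamma g$. Integration by parts in $\xi$ shows that $P\partial^\gamma g=0$, so (6) yields the dissipation $c\|\partial^\gamma g\|_+^2$. The other terms are bounded in $\|\cdot\|_-$ as follows.

- Since $|\alpha|\le1$, Lemma 6 and (16) bound $\partial^\gamma(N-EJ\mu_1-Tm)$ by $C(\sqrt{D_0}+\sqrt{D_3}+\varrho)$.
- The terms of $[\partial^\gamma,T]g$ in which a $(t,x)$-derivative falls on $a$ or $E$ are $O(\eta\|g\|_{2,+})$.
- The remaining term of $[\partial^\gamma,T]g$ comes from $\partial_{\xi_1}a=1/v$. Both it and $[\partial^\gamma,L]g$ involve only derivatives of $g$ of order at most two with fewer than $l$ velocity derivatives. By Lemma 1 they are at most $C(\sum_{i<4+l}D_i)^{1/2}$.

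This proves (24) for $i=5,6$.

### Conclusion

Let $I=I_0+I_1+I_2+\sum_{i=3}^6\vartheta^{i-2}I_i$, where $\vartheta>0$ is small and independent of $\eta$. We have
$$I_0+I_1+I_2\simeq\sum_{|\alpha|\le2}\|\partial^\alpha(h,E)\|^2 ,$$
and this quantity controls $|I_3|$, $|I_4|$ and $\|m\|_2^2$. So $I\simeq\mathcal X$, and (24) gives $I'+c\mathcal D\le C\,\mathrm{Err}$.

Now fix $\eta$ small. Since $\|W\|_{L^\infty}\le\|W\|^{1/2}\mathcal D^{1/4}$, Young's inequality gives
$$I'+c\mathcal D\le C\big(\tau^2+\varepsilon^{4/3}I^{1/3}+(1+t)^{-3/2}I\big).$$
Using $\delta^{1/3}I^{1/3}\le I+\delta^{1/2}$, we obtain
$$I'+c\mathcal D\le C\Big[\frac{\delta}{(1+\delta t)^{4/3}}+\frac1{(1+t)^{3/2}}\Big]\big(I+\delta^{1/2}\big).$$
The bracket has integral at most $5$ over $(0,\infty)$. Gronwall's lemma proves Proposition 7. ∎

## 6. Local solutions and proof of the theorem

**Lemma 8.** *There are $\eta_1,t_1>0$ such that, if $|Y_--Y_\star|+\delta+\mathcal X(t_0)^{1/2}\le\eta_1$, then (1) has a unique solution on $[t_0,t_0+t_1]$. It preserves nonnegativity of $F_A$ and $F_B$.*

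*Proof.* We use the usual gain–loss iteration. Start from $(F^0,E^0)\equiv(F,E)(t_0)$ and solve, with the given data,
$$(T^i+\nu[F^i])F^{i+1}=\mathcal Q^+(F^i,F^i),\qquad E_t^{i+1}=-2j^i .$$
Here $T^i$, $j^i$ and $\mathcal X^i$ are computed from $(F^i,E^i)$. In the variables $F_A,F_B$ these are scalar transport equations, and they preserve nonnegativity.

*Linear estimate.* Suppose that the $i$-th iterate satisfies (19). Then $\nu[F^i]\ge c\langle\xi\rangle$. The function $f=F^{i+1}-\bar F$ solves $(T^i+\nu[F^i])f=\Sigma$, where
$$\Sigma=\mathcal Q^+(F^i,F^i)-\mathcal Q^+(\bar F,\bar F)-\nu[h^i]\bar F-(a^i-\bar a)\bar F_x-E^iJ\partial_{\xi_1}\bar F-\mathcal R .$$
By Lemma 1 and (15), $\|\Sigma\|_{2,-}^2\le C(\mathcal X^i+\delta^2)$. The first and second $\xi$-derivatives of $\nu[g]$ are bounded by $C|g|$. Hence, for $|\gamma|\le2$,
$$\|[\partial^\gamma,T^i+\nu[F^i]]f\|_-\le C\eta\|f\|_{2,+}+C\|f\|_2 .$$
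Lemma 3 then gives
$$\frac d{dt}\|f\|_2^2+c\|f\|_{2,+}^2\le C\|f\|_2^2+C\|\Sigma\|_{2,-}^2. \tag{28}$$

For data and source with bounded $\xi$-support, the regularity needed here is the standard $H^2$ theory of linear transport equations, with time derivatives read off the equation. In general, multiply the data and the source by $\chi(\xi/A)$. The initial values of all $\partial^\gamma f$ converge as $A\to\infty$, because $\langle\xi\rangle\nabla_\xi[\chi(\xi/A)]$ is bounded and tends to zero pointwise. By (28), the solutions converge too.

*Boundedness.* Let $\mathcal X_0=\mathcal X(t_0)+\delta^2$. At $t_0$, the iterates have the first time derivatives prescribed by (1) and (8) when $i\ge1$, and the prescribed second time derivatives when $i\ge2$.

For $i=1$, the second time derivatives lack the terms in which $\partial_t$ falls on $(F^0,E^0)$. These terms are $O(\mathcal X_0^{1/2})$, by Lemma 1 and the inequality $|\langle\xi\rangle f|\le C(|f|+|\nabla_\xi f|)$. That inequality follows by integrating by parts with $(\xi-u_\star)\mu^{-1}=R\theta_\star\nabla_\xi\mu^{-1}$.

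Thus (28) and $\|j^i\|_2\le C\|h^i\|_2$ give, for $t_1\le1$,
$$\sup_t\mathcal X^{i+1}+\int\|h^{i+1}\|_{2,+}^2\,dt\le C\mathcal X_0+Ct_1\sup_t\mathcal X^i .$$
For small $t_1$ and $\eta_1$, the left side is $O(\mathcal X_0)$ uniformly in $i$, and all iterates satisfy (19).

*Convergence.* Let $d^i=(F^{i+1}-F^i,E^{i+1}-E^i)$. Subtracting consecutive equations gives
$$\|(T^i+\nu[F^i])(F^{i+1}-F^i)\|_-\le C(1+\|h^i\|_{2,+})\|d^{i-1}\|.$$
Hence $\sup_t\|d^i\|^2\le C(t_1+\mathcal X_0)\sup_t\|d^{i-1}\|^2$, and the iterates converge.

The limit inherits the uniform bounds. Lemma 3, applied to the differentiated equation, shows that each $\partial^\gamma h$ is continuous in time. The constraint $E_x=2vn$ propagates, since $E_t=-2j$ and $(vn)_t+j_x=0$. The same difference estimate, applied to two solutions on successive short intervals, gives uniqueness. ∎

**Proof of the theorem.** By (17), $\mathcal X(0)\le C(\mathcal E(0)+\delta^2)$. For small $\varepsilon_0$, Proposition 7 improves (19) to
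$$|Y_--Y_\star|+\delta+\mathcal X^{1/2}\le\tfrac12\min(\eta,\eta_1).$$
Since $\mathcal X$ is continuous, Lemma 8 extends the solution to all $t\ge0$. Proposition 7 and (17) give (3) and (5).

By Lemma 6, $\|h_x\|^2\le C(\mathcal D+\tau^2)$, which is integrable on $(0,\infty)$. The time derivative of $\|h_x\|^2$ is bounded by $\mathcal X$. Hence $\|h_x\|\to0$, and
$$\sup_x|h|^2\le\|h\|\|h_x\|\to0 .$$
By (12), $\sup_x|\bar G|\to0$. By (5), $\sup_x|E|^2\le\|E\|\|E_x\|\to0$. Finally, $F_{A}-\bar M$ and $F_B-\bar M$ equal $h_1\pm h_2+\bar G$, while $\Phi_x=vE$ and $|n|\le C|h_2|$. This proves (4). ∎
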